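# First-order transitions at the Mott lobes of the bosonic Kondo-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the square-lattice bosonic Kondo-Hubbard model at weak Kondo coupling, $t^2/U\ll V\ll t$. We prove that the ground-state density is a discontinuous function of the chemical potential on both sides of every integer filling. Below unit filling, the jump is asymptotic to $[V\ln(t/V)/16\pi t]^{1/2}$, and the on-site boson-spin correlation jumps from $-3/4$ to $-1/4$ at leading order. For infinite $U$, we prove that the jump starts exactly from the Mott plateau. First-order transitions had been predicted by mean-field theory, whereas quantum Monte Carlo simulations found only continuous ones. The proof is variational and needs neither a spectral gap nor reflection positivity.

## I. Introduction

Carriers added to a Mott insulator can lower their kinetic energy by polarizing the spins around them [1]. When this costs exchange energy, they may gather in a ferromagnetic region and leave the rest of the system undoped. Such phase separation was proposed for the Hubbard and $t$-$J$ models by comparing trial energies [2,3]. Related effects have been studied numerically for bosons [4,5].

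The same competition occurs in the bosonic Kondo-Hubbard model, proposed by Duan for atoms in two bands of an optical lattice [6]. Foss-Feig and Rey found in mean-field theory that a weak Kondo coupling makes the Mott transition first order [7]. Flottat, Hébert, Rousseau, Scalettar and Batrouni then simulated the square lattice with up to $14\times14$ sites [8]. Every transition they observed appeared continuous, for one and two bosons per site, whether they varied the hopping or the chemical potential. To our knowledge, it has remained undecided whether the two-dimensional model has any first-order transition.

The usual rigorous tools do not decide this. Quantum Pirogov-Sinai theory [9,10] treats perturbations of classical ground states, and the doped phase is not of this kind. Chessboard estimates [11] need reflection positivity, which is not available here. Energy asymptotics alone cannot distinguish a jump from a steep continuous rise.

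In this paper we prove that first-order transitions occur, and find their position and size at weak coupling. Section II defines the model. Section III states the result and derives local energy bounds. In Sec. IV we show how to join two states of the same phase at small cost. Section V combines these tools in an induction on length scales, in the spirit of Zahradník's treatment of classical models [12]. Magnetic properties are derived in Sec. VI.

## II. Bosonic Kondo-Hubbard model

Spin-1/2 bosons $a$ hop on a periodic square lattice and are coupled to one spin-1/2 moment $b$ per site:
$$
H=-t\sum_{\langle xy\rangle,\sigma}(a^\dagger_{x\sigma}a_{y\sigma}+{\rm h.c.})+\frac U2\sum_x n_x(n_x-1)+V\sum_x{\bf S}_{a,x}\cdot{\bf S}_{b,x},
$$
with $t,U,V>0$. Fix a filling $n\ge1$ and one side of it, and define:

| side | doping $m_x$ | $J$ | chemical potential $\mu$ |
|---|---|---|---|
| below $n$ | $n-n_x$ | $nt$ | $U(n-1)+4J-\nu$ |
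| above $n$ | $n_x-n$ | $(n+1)t$ | $Un-4J+\nu$ |

Up to a constant, $H-\mu\sum_xn_x$ equals
$$
J\sum_{\langle xy\rangle}k_{xy}+\sum_x\Big[V\Big({\bf S}_{a,x}\cdot{\bf S}_{b,x}+\frac{n+2}4\Big)-\nu m_x+\frac U2m_x(m_x-1)\Big],\tag{1}
$$
where $k_{xy}=m_x+m_y-(t/J)\sum_\sigma(a^\dagger_{x\sigma}a_{y\sigma}+{\rm h.c.})$. A site is a *carrier* if $m_x=1$, and a *defect* if $m_x\notin\{0,1\}$. By $U=\infty$ we mean (1) with defects forbidden. An undoped product of on-site Kondo ground states has energy zero.

**Scales.** We consider the limit $V/t\to0$, $t^2/UV\to0$, and put
$$
g=\frac{8\pi}{\ln(J/V)},\qquad \delta=\sqrt{\frac V{2gJ}} .
$$
The lattice is divided into *boxes* of side $w=\lceil g^{-1/20}\delta^{-1/2}\rceil$. We set $M=\delta w^2\simeq g^{-1/10}$. Boxes are grouped into *cells*, whose side $\xi$ is the multiple of $w$ nearest to $(g\delta)^{-1/2}$. Two squares *touch* if they share a side or a corner. Distances between cells are counted in cells, with the maximum norm.

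The symbol $\eta$ denotes positive quantities that vanish in the limit when all auxiliary parameters are fixed, uniformly in the state and the lattice size. Constants $C$ depend only on $n$, and $C_\epsilon$ also on $\epsilon$. Until Sec. V we assume $|\nu\delta/V-1|\le\eta$.

Energies of boxes and cells are measured in units of $V/2$ per site. In these units, $h_c$ is the part of (1) in the cell $c$, including half of each bond that leaves $c$.

**Kinetic term.** Suppose a bond has no defect. Then $k_{xy}$ is $0$ with no carrier and $2$ with two. With one carrier, regard the spin spaces for its two positions as subspaces of the tensor product of the spins of all bosons on the bond. The normalized hop is the orthogonal projection from one subspace to the other. Hence $k_{xy}\ge0$, and its one-carrier null vectors have maximal spin and are invariant under exchanging the boson contents of $x$ and $y$.

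Let $P$ be the distribution of the set $X$ of carriers in a defect-free region. Put $u_X(x)=P(X\cup\{x\})^{1/2}$ for $x\notin X$, and $u_X=0$ on $X$. The Cauchy-Schwarz inequality gives
$$
\langle k_{xy}\rangle\ge\sum_X\big(u_X(x)-u_X(y)\big)^2.\tag{2}
$$
The right side is the kinetic energy of spinless hard-core bosons.

**Positivity.** Rotate the $b$ spins by $\pi$ about the $z$ axis, as in Marshall's sign rule. All off-diagonal elements of (1) in the occupation and spin basis are then nonpositive. Cauchy-Schwarz gives two facts about each term of (1).

- Its energy does not increase if a state with configuration distribution $P$ is replaced by the vector $\sqrt P$.
- Its energy in $\sqrt P$ is a subadditive function of the measure $P$.

We can therefore build trial states by modifying configurations at random. A term does not increase if the rule neither reads nor alters the variables on which that term acts.

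**Defects.** To *clean* a site, measure whether it is a defect and, if so, replace it by a fixed state with $m_x=0$. This leaves the set of carriers unchanged.

Let $p$ be the sum of $\langle m_x(m_x-1)\rangle$ over the sites of a term. The hopping is bounded by $Ct$ on defect-free vectors and by $t(n_x+n_y)$ in general. Thus cleaning lowers the $U$ term, and changes any other term by at most
$$
Ct(\sqrt p+p)\le\eta\,(V+Up).\tag{3}
$$
We write $\omega^\circ$ for the state $\omega$ with every site cleaned.

## III. Phase diagram

The ground-state energy per site of (1), in the thermodynamic limit, is concave in $\nu$. Minus its derivative is the doping $m(\nu)$.

**Theorem.** *Fix $n\ge1$, a side, and $0<\gamma<1/2$. If $V/t$ and $t^2/UV$ are small enough, there is a $\nu_c$ with $|\nu_c\delta/V-1|\le\gamma$ at which $m$ is discontinuous:*
$$
|m(\nu_c^-)|\le\gamma\delta,\qquad |m(\nu_c^+)-\delta|\le\gamma\delta .
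$$
*If $U=\infty$, then $m(\nu)=0$ for all $\nu<\nu_c$.*

The energy is thus an exactly linear function of the density over an interval. Below unit filling, the transition point and the density jump are
$$
4t-\mu_c\simeq4\sqrt{\frac{\pi tV}{\ln(t/V)}},\qquad \delta=\sqrt{\frac{V\ln(t/V)}{16\pi t}} .
$$

These values have a simple origin. Polarizing the bosons costs a Kondo energy $V/2$ per site. The carriers then form a dilute two-dimensional Bose gas with energy $gJm^2$ [13,14]. At $\nu=V/\delta$ the total is $(V/2)(1-m/\delta)^2$, which equals the undoped energy at $m=\delta$. We first turn this picture into local bounds.

### A. Energy of a box

Consider a defect-free box with $N$ carriers, and let $K$ be the sum of $k_{xy}$ over its internal bonds. Let $P_{yz}$ project on the states in which neither $y$ nor $z$ is a carrier and their bosons have total spin $n$. Let $Q$ be the average of $1-P_{yz}$ over distinct sites $y,z$ of the box.

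**Lemma 1.** *For $N\ge1$, $Q\le C(w^2K+1/w)$.*

*Proof.* Take a common null vector of the four bonds of a plaquette, with at least one carrier. It cannot have two carriers, since they could be moved next to each other. We claim that it has maximal boson spin. If the carrier contains a boson, that boson is symmetric with every other one, because each site's contents can be brought next to the carrier. If the carrier is empty, a full turn permutes the three spins cyclically, which forces spin $3/2$.

By finite dimensionality, $m_x(1-P_{yz})\le C\sum k$ for any three sites of a plaquette, the sum running over its bonds.

For distant sites we use the method of comparison paths [15]. Given $x$, discard the pairs $(y,z)$ for which two of the three sites have a coordinate differing by at most 4. These are a fraction $O(1/w)$ of all pairs.

For the other pairs, move the carrier from $x$ to a neighbor of $y$ along an L-shaped route. Then use it, as in a sliding puzzle, to move the contents of $y$ along an L-shaped route until they share a plaquette with $z$ and the carrier. This takes $O(w)$ exchanges. They stay within distance 2 of the routes and use each bond $O(1)$ times.

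An exchange across a bond $xx'$ maps $m_x\psi$ to $m_{x'}\psi$, up to a vector of norm at most $C\|k_{xx'}^{1/2}\psi\|$. The triangle and Cauchy-Schwarz inequalities give
$$
m_x(1-P_{yz})\le Cw\sum_{\rm bonds\ used}k .
$$
Each bond is used by $O(w^5)$ triples. Summing over $x$ and averaging over $y,z$ gives $NQ\le Cw^2K+CN/w$. ∎

For a box $i$, define
$$
\rho_i=N/M,\qquad q_i=1_{N\ge1},\qquad D_i=|\rho_i-q_i| .
$$
Its kinetic energy is $\tau_i=w^2K/gM^2$. We call its Kondo energy $\kappa_i$ and its total internal energy $h_i=\tau_i+\kappa_i-2(\nu\delta/V)\rho_i$.

**Lemma 2.** *In a defect-free box,*
$$
\kappa_i\ge q_i-\eta(q_i+\tau_i+\rho_i),\qquad \tau_i\ge(1-\eta)\min(\rho_i^2,4\rho_i)-\eta q_i,\tag{4}
$$
$$
h_i\ge\min(D_i,D_i^2)-\eta q_i,\qquad \tau_i\le h_i+C\rho_i .\tag{5}
$$

*Proof.* The on-site Kondo spectrum gives $\kappa_i\ge-CN/w^2$. This proves the last inequality and settles $N=0$. Let $N\ge1$.

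Since $P_{yz}({\bf S}_{a,y}-{\bf S}_{a,z})P_{yz}=0$,
$$
\big|\langle({\bf S}_{a,y}-{\bf S}_{a,z})\cdot{\bf S}_{b,y}\rangle\big|\le C\langle1-P_{yz}\rangle^{1/2}.\tag{6}
$$
The total boson spin ${\bf S}$ of the box satisfies ${\bf S}\cdot{\bf S}_{b,y}\ge-(nw^2+N+2)/4$. Averaging (6) over $y,z$ gives
$$
\langle\kappa_i\rangle\ge1-C\langle Q\rangle^{1/2}-CN/w^2 .
$$
Lemma 1 and $gM^2\to0$ now give the first bound in (4).

For the second bound, (2) reduces the problem to spinless bosons. Let $\psi(x_1,\dots,x_N)\ge0$ vanish at coinciding points and have mean square 1. Take $N\le8M$. We may assume $\langle K\rangle\le gN^2/w^2$, and then the Poincaré inequality bounds the mean of $(\psi-1)^2$ by $CgM^2$.

Center squares of odd side $l\simeq w/M^2$ at $x_2,\dots,x_N$. They are disjoint and inside the box, except for a fraction $O(1/M)$ of the positions. Let $\bar\psi_j$ be the average of $\psi$ over $x_1$ in the square around $x_j$. The mean of $(\bar\psi_j-1)^2$ is at most $CgM^6\to0$.

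The Neumann Green function at the center of such a square is
$$
\frac1{l^2}\sum_{0\ne{\bf p}\in(2\pi/l)\mathbb Z_l^2}\frac1{4-2\cos p_1-2\cos p_2}=\frac{\ln l}{2\pi}+O(1)\le\frac{1+\eta}g .
$$
Since $\psi$ vanishes at the center, Cauchy-Schwarz shows that the sum of $|\nabla_1\psi|^2$ over the square is at least $(1-\eta)g\bar\psi_j^2$. Therefore
$$
K\ge(1-\eta)\,gN(N-1)/w^2\qquad(N\le8M).
$$
For larger $N$, split the particles into groups of $\lfloor8M\rfloor$ and drop the exclusion between groups, as in [14]. This gives $\tau_i\ge4(1-\eta)\rho_i$ and proves (4). The first bound in (5) follows by adding the three parts of $h_i$. ∎

For any state, define the *excess* of a cell by
$$
E_c(\omega)=\omega^\circ(h_c)+\omega(U\text{ term of }h_c)+\eta_0,
$$
where $\eta_0\to0$ exceeds the $\eta$ in (5). It is nonnegative, and (3) gives
$$
|\omega(h_c)-E_c|\le\eta\Big(1+\sum_{{\rm dist}(c',c)\le1}E_{c'}\Big).\tag{7}
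$$
We write $\rho,q,D,\tau,\kappa$ for averages over the boxes of a cell, evaluated in $\omega^\circ$. In $\tau$ we include the bonds between boxes, which contribute at most $E_c$. By (5), boxes filling a fraction $f$ of the cell contribute at most $C(f+E_c)$ to $\langle\tau+\rho\rangle$.

### B. Measuring the phase of a cell

Let $\tilde\rho_c$ be the weighted number of carriers in $c$, divided by $\delta\xi^2$. The weight is proportional to the distance from the boundary sites of $c$ and has mean 1. Let the angle $\alpha_c$ rise linearly from $0$ to $\pi/2$ as $\tilde\rho_c$ goes from $1/3$ to $2/3$, and be constant otherwise.

*Measuring* $c$ means applying the Kraus operators $\cos\alpha_c$ and $\sin\alpha_c$, with outcomes 0 and 1. We call the outcome the *label* of $c$ in the resulting state. Given the configuration, different labels are independent.

**Lemma 3.**

*(a) If $c$ has label $s$, then for each fixed $\epsilon>0$,*
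$$
D^s_c:=\big\langle{\rm mean}_i\,|\rho_i-s|\big\rangle\le\epsilon^3+C_\epsilon E_c .
$$

*(b) If two cells sharing a side have different labels, their excesses add up to at least $1/C$.*

*(c) Measure cells one at a time, each at most once, in an order that may depend on earlier outcomes. The mean increase of $\omega(h_c)$, and that of $E_c$, is at most $\eta\,\mathbb E[1_{c\text{ measured}}(1+E_c)]$. Here $E_c$ refers to the final state and $\mathbb E$ averages over outcomes. For $U=\infty$, the factor $1+E_c$ can be replaced by $\langle\rho\rangle$.*

*Proof.* Work in a rectangle made of one or two cells, with averages taken over that rectangle. For boxes $i$ and $j=i+z\ne i$, the inequality $u_X(x)^2\le2(u_X(x)-u_X(x+z))^2+2u_X(x+z)^2$ gives
$$
\langle N_i1_{N_j=0}\rangle\le2\sum_X\sum_{x\in i}\big(u_X(x)-u_X(x+z)\big)^2+2\,{\rm Prob}(N_j=1).
$$
Sum over $i$ and use (2). Per box, the expected number of pairs with $q_i=1$ and $q_{i+z}=0$ is at most $C\langle|z|^2\tau/\xi^2+D\rangle$.

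For a fixed integer $k$, any displacement within the rectangle splits into $k$ monotone steps between boxes, each of length at most $C\xi/k$. Hence
$$
\langle q(1-q)\rangle\le C\langle\tau/k+kD\rangle.\tag{8}
$$

If $c$ has label $s$, then $|\tilde\rho_c-(1-s)|\ge1/3$. The weight varies by $O(w/\xi)$ across a box, so $D+|q-(1-s)|\ge1/C$. Multiplying by $|q-s|$ and using (8), we get
$$
D_c^s\le C\langle\tau/k+kD\rangle.\tag{9}
$$
Now $\langle\tau\rangle\le C(1+E_c)$, and
$$
D_i\le k^{-2}q_i+k^2\min(D_i,D_i^2).\tag{10}
$$
Taking $k$ large proves (a).

In (b), if both excesses were small, (a) would make $\langle q(1-q)\rangle$ close to $1/4$ for the two-cell rectangle. This contradicts (8) and (10).

Part (c) is a lattice form of the IMS localization formula [16]. Only hops inside $c$ change $\alpha_c$, and they change no other angle. The probability $\pi$ that $c$ is measured depends only on the configuration outside $c$. After averaging over outcomes, the matrix element of such a hop is multiplied by $1-\pi(1-\cos\Delta\alpha_c)$.

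For defect-free hops, $|\Delta\alpha_c|\le Cg/\xi$, and the cost is at most $Cg^2\langle\pi\rho\rangle$. Hops involving defects are bounded as in (3). Finally, cleaning commutes with the measurements. ∎

## IV. Joining states

By Lemma 3(b), an interface costs an energy of order one per cell. We now show that two regions in the same phase can be joined at a much smaller cost.

Fix a small $\epsilon$ such that $W=1/\epsilon$ is an integer. Let $\Lambda_1,\Lambda_2,\dots$ be disjoint sets of cells that do not touch one another. Let $G$ be the set of remaining cells, $Z$ the set of cells within distance $2W$ of $G$, and $Z_j$ the part of $Z$ in or touching $\Lambda_j$.

Let $\omega_j$ be states in which the cells of $Z_j$ are labelled. Give $\Lambda_j\cap Z$ the labels of $\omega_j$, and label $G$ arbitrarily. A *conflict* is a cell of $G$ that touches a cell with the other label. Put $\mathcal E=\sum_j\sum_{c\in Z_j}E_c(\omega_j)$.

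**Lemma 4.** *There is a state $\omega'$ such that*
$$
\sum_c\omega'(h_c)\le\sum_j\sum_{c\in\Lambda_j}\omega_j(h_c)+C\big(\epsilon|G|+\epsilon^2|Z|+N_{\rm conflicts}\big)+C_\epsilon\mathcal E.\tag{11}
$$
*In each cell of $\Lambda_j\setminus Z$, the configuration has the same distribution in $\omega'$ as in $\omega_j$.*

*Proof.* Let $G^+$ be $G$ together with the cells touching it. Let $A_s$ consist of the following cells with label $s$: those of $G$ that are not conflicts, and those of each $\Lambda_j\cap Z$ that touch no cell of $\Lambda_j$ with the other label. The sets $A_0$ and $A_1$ do not touch.

A cell within distance $W+2$ of $G$ is *regular* if all labels within distance 3 of it agree, and *irregular* otherwise. By Lemma 3(b), there are at most $C(N_{\rm conflicts}+\mathcal E)$ irregular cells. Also, at most $C\mathcal E$ cells of $G^+\setminus G$ lie outside $A_0\cup A_1$.

Take the product of the restrictions of the $\omega_j$ to the $\Lambda_j$, and fill $G$ with undoped Kondo ground states. Clean all sites within $W+5$ cells of $G$. By (3), the resulting errors fit in (11). We pass to $\sqrt P$ now and after each random modification. Bonds crossing the boundary of $G$ are ignored until the second pass of Step 2, which bounds their energy regardless of its earlier value.

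*Step 1: aligning the bosons.* With distances counted in sites, put
$$
\vartheta_x=\frac\pi2\Big(1-\frac{{\rm dist}(x,G^+)}{W\xi}\Big)_+\Big(1-\frac{{\rm dist}(x,Z\setminus A_0)}\xi\Big)_+ .
$$
Turn each down boson at $x$ up, independently, with probability $\sin^2\vartheta_x$.

The hopping amplitude on a bond is the sum over $\sigma$ of the overlaps $\sum\sqrt{P^{x\sigma}P^{y\sigma}}$ of the measures $P^{x\sigma}=|a_{x\sigma}\psi|^2$. If $\mathcal T$ is the Markov kernel of the flips, the new measures are
$$
\mathcal TP^{x\uparrow}+\sin^2\vartheta_x\,\mathcal TP^{x\downarrow}\qquad\text{and}\qquad\cos^2\vartheta_x\,\mathcal TP^{x\downarrow}.
$$
Overlaps are superadditive and do not decrease under $\mathcal T$. The amplitude is therefore at least $\cos(\vartheta_x-\vartheta_y)$ times its old value. The kinetic cost is at most $C\epsilon^2(1+E_c)$ in a regular cell and $C(1+E_c)$ in an irregular one.

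*Step 2: replacing the carriers.* Put
$$
\phi_x=\sqrt\delta\,\big(1-2\,{\rm dist}(x,A_1)/\xi\big)_+ .
$$
Within $G^+$, all bosons on or next to the support of $\phi$ are now up. Let $r_0=g\delta^{-1/2}$, and define
$$
f(0)=0,\qquad f(z)=\min(1,\ln|z|/\ln r_0),\qquad \tilde f=\sin(\pi f/2).
$$
Both functions vanish for $|z|\le1$. A *pass* with angles $\theta_x\in[0,\pi/2]$ is the following variant of Matérn thinning [17].

1. Draw new Poisson points with intensity $\phi_x^2\sin^2\theta_x$.
2. Independently mark each pair of new points with probability $1-f^2$. Mark each pair of a new point and an old carrier with probability $1-\tilde f^2$. The argument is the separation of the pair.
3. Delete both members of every marked pair. Also delete each old carrier independently with probability $\sin^2\theta_x$.
4. Restore $n$ bosons at each deleted old carrier, by adding an up boson or removing a randomly chosen boson. Turn each surviving new point into a carrier with all bosons up.

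We bound the new energy of a bond $xy$ by subadditivity. Histories with no survivor on the bond contribute nothing. If the bond holds two or more points and one survives, they must be two old carriers. These histories contribute at most $2\langle m_xm_y\rangle\le\langle k_{xy}\rangle$, and nothing if $\theta=\pi/2$ at both ends.

In the remaining histories the bond holds exactly one point, which survives. Group them by the old configuration away from the bosons of the bond, with carrier set $X$, by the new points $Y$ off the bond, and by all random choices not involving the survivor. Write
$$
F_Y(z)=\prod_{z'\in Y}f(z-z'),
$$
and define $\tilde F$ in the same way from $\tilde f$. Let $\psi_z$ be the old amplitude with a carrier only at the end $z$, and $\psi_0$ the amplitude with none on the bond. Up to the weight of the group, the new amplitude with the carrier at $z$ is
$$
\Psi_z=\big(u_z^2\cos^2\theta_z+v_z^2\sin^2\theta_z\big)^{1/2},\qquad u_z=\tilde F_Y(z)\psi_z,\quad v_z=\phi_zF_Y(z)\tilde F_X(z)\psi_0 .
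$$
Since $|\partial\Psi/\partial\theta|\le|u-v|$,
$$
|\Psi_x-\Psi_y|\le|u_x-u_y|+|v_x-v_y|+|\theta_x-\theta_y|\,|u_x-v_x|.\tag{12}
$$
The first term is absent if $\theta=\pi/2$ at both ends. Where the bosons are not all up, $v=0$ and the amplitudes are spin vectors. Then (12) holds with differences measured in the seminorm defined by $k_{xy}$.

For each bond direction, $\sum_z|\nabla f|^2\le(1+\eta)g/2$ and $\sum_z|\nabla f|\le Cgr_0$. Using $|\nabla F_Y|\le\sum_Y|\nabla f|$ and the first two Poisson moments, we get
$$
\mathbb E|\nabla F_Y|^2\le(1+\eta)g\delta/2.\tag{13}
$$
Moreover $|\nabla\tilde F_X|^2\le(\pi/2)^2\sum_X|\nabla f|^2$ for every $X$. Indeed, $\tilde F_X$ is a component of the tensor product of the unit vectors $(\sin\frac{\pi f}2,\cos\frac{\pi f}2)$.

All these factors equal 1 unless a point lies within $r_0$, and $\delta r_0^2=g^2\to0$. Squaring (12) and summing therefore gives
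$$
\tau_i^{\rm new}\le C(\tau_i+1+\rho_i^*)+C\xi^2\max|\nabla\theta|^2\,\big[\Delta_i+\eta(1+\rho_i^*)\big].\tag{14}
$$
All quantities here are expectations. The energy $\tau_i$ includes the bonds leaving the box, and $\rho_i^*$ sums $\rho$ over the box and those touching it. Finally,
$$
\Delta_i=\frac1M\sum_{x\in i}\big\|\big(\beta_x-\phi_x(1-m_x)\big)\psi\big\|^2\le2(1+\langle\rho_i\rangle),
$$
where $\beta_x$ removes a carrier from the polarized background. Where $\phi_x=0$, the summand means $\langle m_x\rangle$.

We make two passes. In each, $\theta$ is a piecewise linear function of $d={\rm dist}(x,G)/\epsilon\xi$.

- First pass: $\theta=\epsilon$ for $2\le d\le5$, and $\theta=0$ for $d\le1$ or $d\ge6$.
- Second pass: $\theta=\pi/2$ for $d\le3$, and $\theta=0$ for $d\ge4$.

In the first pass $\xi|\nabla\theta|\le C$, so (14) gives $\tau_i^{\rm new}\le C(\tau_i+1+\rho_i^*)$. Its purpose is to make $\Delta_i$ small before the second pass.

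Take a box that meets the strip $3\le d\le4$ and lies in a cell of $A_s$. We claim that after the first pass
$$
\Delta_i\le C\langle|\rho_i-s|\rangle+\eta(1+\tau_i+\rho_i^*),\tag{15}
$$
with the right side evaluated before that pass. For $s=0$ this is immediate, because $\phi=0$ and no carriers are added.

For $s=1$, set $\beta=w^{-1}\sum_{x\in i}\beta_x$, so that $\beta^\dagger\beta\le N$. Positivity gives
$$
\Delta_i\le\langle\rho_i\rangle+1-2M^{-1/2}\langle\beta1_{N\le2M}\rangle .
$$
Let $P(N,o)$ be the joint distribution of $N$ and of the remaining data $o$, meaning everything except the carrier positions in the box. Let $\bar\psi$ have this distribution with uniformly placed carriers. The Poincaré inequality gives $\|\psi-\bar\psi\|^2\le Cw^2\langle K\rangle=CgM^2\langle\tau_i\rangle$. Also,
$$
\langle\bar\psi,\beta1_{N\le2M}\bar\psi\rangle\ge(1-\eta)\sum_{N\le2M,\,o}\sqrt{N\,P(N,o)P(N-1,o)} .
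$$
Using $\sqrt{PP'}\ge P-|P-P'|$, we obtain
$$
\Delta_i\le C\langle|\rho_i-1|\rangle+C\sum_{N,o}|P(N,o)-P(N-1,o)|+\eta(1+\langle\tau_i\rangle).
$$

Except with probability $Cg^2M(1+\rho_i^*)$, no new point in the box belongs to a marked pair. Those points then simply add to $N$ an independent Poisson variable of mean $M\sin^2\epsilon\to\infty$. The middle sum is thus at most $\eta(1+\rho_i^*)$. Each old carrier is kept with probability $\cos^2\epsilon$, up to $O(g^2)$. So $\langle|\rho_i-1|\rangle$ has grown by at most $\eta(1+\rho_i^*)$. This proves (15).

Call the boxes within $7\epsilon\xi$ of the boundary of $G$ the *layer*. They fill a fraction $O(\epsilon)$ of each cell of $G^+$. In the second pass $\xi|\nabla\theta|\le C/\epsilon$. Apply (14), together with (15) and Lemma 3(a) in cells of $A_0\cup A_1$, and the trivial bound on $\Delta_i$ elsewhere. The final kinetic energy of the layer, and the increase of its $\nu$ term, are then at most $C\epsilon|G|+C_\epsilon\mathcal E$.

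In the rest of $G$ we have $\Psi=\phi F_Y\psi_0$. By (13), regular cells with label $s$ have $\langle\tau_i\rangle\le s+\eta$ and $\langle\rho_i\rangle=s+O(\eta)$ there. In irregular cells both are bounded by $C$. Outside $G$ and the layer, the passes increase no energy term.

*Step 3: resetting the $b$ spins.* In each box of a regular cell with label 1, discard the $b$ spins. Measure the three components of the total boson spin ${\bf S}$ in turn, using Gaussian Kraus operators of resolution $w^{3/2}$. If the outcome is ${\bf p}$, insert new $b$ spins pointing along $-{\bf p}$.

Averaged over its outcome, each measurement rotates the bosons of the box by a centered Gaussian angle of variance $O(w^{-3})$. Only bonds leaving the box are affected. The cost is $C\xi^2w^{-3}\rho_i^*\le\eta\rho_i^*$.

Each component of ${\bf S}-{\bf p}$ has mean square $O(w^3)$ just after it is measured. The later rotations add $O(w^4/w^3)$, so $\mathbb E\langle|{\bf S}-{\bf p}|^2\rangle\le Cw^3$. For each outcome,
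$$
\hat{\bf p}\cdot\langle{\bf S}\rangle\ge\langle{\bf S}^2\rangle^{1/2}-2\langle|{\bf S}-{\bf p}|^2\rangle^{1/2}.
$$
Furthermore ${\bf S}^2\ge(nw^2/2)^2(1-CQ-\eta)$, and $Q$ commutes with the measurements. The new Kondo energy is therefore at most $1+C\langle Q\rangle+\eta$.

In $G^+$ these boxes are fully polarized, so $Q\le2N/w^2$. Outside $G^+$, Lemma 1 gives $Q\le1-q_i+\eta(1+\tau_i)$. Compare with the lower bound (4) on the old Kondo energy. In a regular cell of $\Lambda_j$ with label 1, the increase is at most $CD_c^1+\eta(1+E_c)$, which Lemma 3(a) controls.

In a regular cell with label 0 we have $\vartheta=\phi=0$. Only deleted carriers affect the Kondo energy, at a cost $\eta(1+E_c)$. In an irregular cell the cost is at most $C$. Finally, in regular cells of $G$, the three parts of $h_i$ add up to at most $\eta$ outside the layer. Summing all contributions gives (11). ∎

If some cells of $Z_j$ are not yet labelled, we measure them first. By Lemma 3(c), (11) still holds with the mean number of conflicts. If $G$ is the whole lattice and has label 1, the construction gives energy at most $\eta$ per cell and doping $(1+O(\eta))\delta$.

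## V. Quantum phase transitions

We now prove the theorem. The parameters are chosen in this order:

1. a small $\lambda$ with $1/\lambda$ an integer, and $\epsilon=\lambda^6$;
2. a power of two $R$, large in terms of $\lambda$;
3. $V/t$ and $t^2/UV$, small in terms of $\lambda$ and $R$.

The lattice has $\mathcal L\times\mathcal L$ cells, with $\mathcal L$ an arbitrarily large power of two. A state is called *invariant* if it is invariant under translations by cells.

By concavity, there is a $\nu$ at which an invariant mixture $\omega$ of ground states has doping $\delta/2$. Write $\nu=(1+y)V/\delta$, and let $e$ be the ground-state energy per cell. Equation (7), used at $y=0$, gives $e\ge-\eta-y$. The undoped state and the trial state just described give
$$
e\le\min\{0,\ \eta-2y(1+O(\eta))\}.
$$
Hence $|y|,|e|\le\eta$, and the lemmas apply at this $\nu$.

Put $\tilde h_c=h_c-e$ and $\tilde H=\sum_c\tilde h_c\ge0$. Lemma 4 also holds for $\tilde h_c$. By (7), $E_c(\omega)\le\eta$. Defects contribute at most $(V/U)E_c\ll\delta$ to the doping. Lemma 3 then shows that each label has probability at least $1/3$ in $\omega$.

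For powers of two $L$ with $8R\le L\le\mathcal L/2$, consider two statements.

**A($L$).** In $\omega$, two independent uniformly chosen cells of an $L\times L$ square have different labels with probability at most $\lambda^3$.

**B($L$).** For $s=0,1$ there is an invariant state $\omega^s$ with $\omega^s(\tilde h_c)\le C_1\epsilon/L$, in which a measured label differs from $s$ with probability at most $4\lambda^3$.

The constant $C_1$ depends only on $n$. By Lemma 3(b,c), neighboring labels differ in $\omega$ with probability at most $\eta$. Thus A($8R$) holds.

### A. A($L$) implies B($L$)

Let $G$ be a grid of rows and columns of cells with spacing $L$, and fix one of its squares. In $\omega$, measure the cells within $2W$ of the frame of this square. Also measure one uniformly chosen *marker* cell of the square.

For each outcome $\alpha$, tile the lattice with copies of the resulting state $\omega_\alpha$, reflected across the grid lines. Neighboring copies give the same labels to the cells of $G$ between them. Conflicts therefore come only from disagreements within $\omega_\alpha$, and their number is at most $C\mathcal E$.

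Join the copies by Lemma 4. The energy $\tilde H$ per square is nonnegative for every $\alpha$. Its mean over $\alpha$ is at most $C\epsilon L$, because $\omega(\tilde h_c)=0$, $E_c(\omega)\le\eta$, and only $O(WL)$ cells were measured.

Keep only the outcomes with marker label $s$. They have probability at least $1/3$, so the mean energy at most triples. Mix the corresponding joined states and average over translations. By A($L$), a label differs from $s$ with probability at most $3\lambda^3+CW/L\le4\lambda^3$. This proves B($L$) and fixes $C_1$.

### B. B($L$) implies A($2L$)

Group the cells into *blocks* of side $R$. A block is *good of type $s$* if the $3\times3$ blocks centered on it contain at most $\lambda^4R^2$ labels different from $s$. If it is good of neither type, it is *bad*. Touching good blocks have the same type.

In a square grid, a set $A$ containing at most half the vertices has at least $\sqrt{|A|}$ boundary edges [18]. By Lemma 3(b), the nine blocks centered on a bad block therefore have total excess at least $\lambda^2R/C$.

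Lay down a grid of rows and columns of blocks, with spacing $2L$ cells. In $\omega$, determine the status of every grid block. Whenever a bad block is found, determine the status of those touching it. Let $\Gamma$ be the set of bad blocks found, and $\omega_\alpha$ the final state.

*Types of the regions outside $\Gamma$.* Any other cluster of touching bad blocks lies inside a grid square. We use Kesten's boundary lemma [19]: the exterior boundary of a finite set that is connected through sides or corners is connected through sides. Here that boundary consists of good blocks.

Good blocks that lie on the grid or touch $\Gamma$ are exterior to all these clusters. If two of them are joined through sides by a path avoiding $\Gamma$, the path can be rerouted around the clusters through good blocks. The two blocks then have the same type. This assigns a type to each component of the complement of $\Gamma$.

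*Cutting out $\Gamma$.* Choose an integer $r\ge R+2$ at random, with
$$
{\rm Prob}(r>k)=e^{-(k-R-1)/\lambda R}\qquad(k\ge R+1).
$$
Let $\pi_c$ be the probability that ${\rm dist}(c,\Gamma)\le r$. Since $\pi_c=1$ within distance $R$ of $\Gamma$,
$$
\Sigma:=\sum_c\pi_cE_c(\omega_\alpha)\ge\lambda^2R|\Gamma|/C.\tag{16}
$$

For each $s$, apply Lemma 4 as follows. In the components of type $s$, keep $\omega_\alpha$ on the cells farther than $r$ from $\Gamma$. The cells of these components at distance $r$ form $G$ and get label $s$. Put $\omega^s$ everywhere else. Averaged over $r$, the contributions to (11) are bounded as follows.

- The bulk energy of $\omega^s$ is at most $C_1\epsilon\mathcal L^2/L$.
- We have $|G|\le Cr|\Gamma|$ and $|Z|\le CWr|\Gamma|$, so these terms cost $C\epsilon R|\Gamma|$.
- The state $\omega^s$ causes at most $C\lambda^3R|\Gamma|$ conflicts. Its excess is at most $C\epsilon/L+\eta$ per cell, which costs less than $\lambda^3R|\Gamma|$ for large $R$.
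- In $\omega_\alpha$, at most $C\lambda^4R^2|\Gamma|$ cells at distances $R+1$ to $2R$ from $\Gamma$ disagree with the type of their component. Each value of $r$ has probability at most $1/\lambda R$. Larger $r$ contribute at most $Ce^{-1/2\lambda}R|\Gamma|$. Thus $\omega_\alpha$ also causes at most $C\lambda^3R|\Gamma|$ conflicts.
- A cell lies in $Z$ with probability at most $CW\pi_c/\lambda R$. For large $R$, the excess of $\omega_\alpha$ therefore costs at most $\Sigma/8$.

Both joined states have $\tilde H\ge0$. Together they contain all of $\omega_\alpha$ except the cells within distance $r$ of $\Gamma$. Adding the two inequalities and using (7) gives
$$
\tfrac12\Sigma\le\omega_\alpha(\tilde H)+C\epsilon\mathcal L^2/L+C\lambda^3R|\Gamma|.\tag{17}
$$

Now average over $\alpha$. Since $\omega(\tilde H)=0$, Lemma 3(c) bounds $\mathbb E\,\omega_\alpha(\tilde H)$. The cells measured for the grid contribute $\eta\mathcal L^2/L$. The other measured cells lie within $2R$ of $\Gamma$, where $\pi_c\ge e^{-1/\lambda}$. They contribute $\eta\,\mathbb E(\Sigma+|\Gamma|)$. For small $\lambda$, (16) absorbs the last term of (17), and we find
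$$
\mathbb E|\Gamma|\le C\lambda^4\mathcal L^2/LR.\tag{18}
$$

*Agreement of labels.* Choose a grid square at random, and two independent blocks $B,B'$ on its lower side. Join them by going up to a uniformly chosen row of blocks in the square, across, and down. Each block of the square is on this path with probability at most $3R/2L$. By (18), the path meets $\Gamma$ with probability at most $C\lambda^4$. Otherwise $B$ and $B'$ are good and have the same type.

Two random cells in the same row of this side therefore have different labels with probability at most $C\lambda^4$. By invariance this holds for every row of cells. The same argument applies to columns. Any two cells of the square are linked by a row and a column, so A($2L$) follows once $2C\lambda^4\le\lambda^3$.

### C. The density jump

By induction, B($\mathcal L/2$) holds. The states $\omega^0$ and $\omega^1$ exceed the ground-state energy by $O(1/\mathcal L)$ per cell. By Lemma 3, their dopings are within $C\lambda^3\delta$ of $0$ and $\delta$.

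Let $\mathcal L\to\infty$ along a subsequence on which $\nu$ and both dopings converge, and call the first limit $\nu_c$. Used as trial states at other values of $\nu$, these states give two supporting lines to the limiting energy at $\nu_c$. Therefore
$$
m(\nu_c^-)\le C\lambda^3\delta,\qquad m(\nu_c^+)\ge(1-C\lambda^3)\delta .
$$
For $\nu$ close to $\nu_c$, invariant ground states have $E_c\le\eta$. Hence $-\eta\le m/\delta\le1+\eta$ by (5). Choosing $\lambda$ small in terms of $\gamma$ proves the first part of the theorem.

### D. The Mott plateau at infinite repulsion

Let $U=\infty$. It remains to show that $e\to0$ as $\mathcal L\to\infty$. The undoped state then has the ground-state energy density at $\nu_c$, and concavity gives $m=0$ for $\nu<\nu_c$.

In a cell with label 0, Eqs. (5), (9), (10) and $q\le\rho+D$ give
$$
\langle\rho+q\rangle\le(C/k)\langle\rho+q\rangle+Ck^3\langle h_c+\eta q\rangle .
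$$
Taking $k$ large yields $\langle\rho\rangle\le C\langle h_c\rangle$. The energy of such a cell thus covers its measurement cost $\eta\langle\rho\rangle$.

The same holds for the total energy of a good block of type 0. Indeed, if the block contains a label 1, it contains a disagreeing pair. Its excess is then at least $1/C$, which is much larger than $\eta R^2$.

Use the grid of spacing $\mathcal L/2$. This time, continue the exploration from every block that is not good of type 1. Let $\Omega$ be the set of such blocks found, $\Gamma'$ its bad blocks, and $\Omega_0$ its good blocks that do not touch $\Gamma'$. Every block of $\Omega$ that touches the complement of $\Omega$ is in $\Gamma'$.

Cut at the random distance $r$ from $\Omega$, keep the outside, and fill the inside with $\omega^1$. The estimates leading to (18) apply with $\Gamma'$ in place of $\Gamma$. In addition, each block of $\Omega_0$ contributes at least $|e|R^2$ beyond its measurement cost, since $\tilde h_c=h_c+|e|$. We obtain
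$$
|e|R^2\,\mathbb E|\Omega_0|+\lambda^2R\,\mathbb E|\Gamma'|/C\le C\mathcal L.\tag{19}
$$

Return to the random blocks $B,B'$ of Sec. V B, at spacing $\mathcal L/2$. With probability at least $1/10$, $B$ has type 0, $B'$ is at least $\mathcal L/10$ cells away, and the path avoids $\Gamma$. In that case $B$ belongs to a cluster of good blocks of type 0 with diameter at least $\mathcal L/10$.

By invariance, every block has this property with probability at least $1/10$. Such a cluster meets a randomly shifted grid with probability at least $1/5$, and $\mathbb E|\Omega|$ does not depend on the shift. Hence $\mathbb E|\Omega|\ge\mathcal L^2/50R^2$. Since $|\Omega|\le|\Omega_0|+9|\Gamma'|$, (19) gives $|e|\le C/\mathcal L$ for large $\mathcal L$. This completes the proof of the theorem. ∎

## VI. Magnetic properties

Although the density jump is small, the magnetic jump is of order one. Consider a translation-invariant ground state with $\nu$ close to $\nu_c$ and doping $m$. Its excess is at most $\eta$. Lemma 2 gives
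$$
\langle\rho\rangle,\langle q\rangle=m/\delta+O(\eta),\qquad \langle\tau\rangle,\langle\kappa\rangle\ge m/\delta-\eta .
$$
Since $\langle\tau+\kappa-2\rho\rangle\le\eta$, both lower bounds are attained up to $O(\eta)$. Therefore
$$
\langle{\bf S}_{a,x}\cdot{\bf S}_{b,x}\rangle=-\frac{n+2}4+\frac m{2\delta}+O(\eta).
$$
At leading order, this correlation jumps from $-3/4$ to $-1/4$ for $n=1$, and from $-1$ to $-1/2$ for $n=2$.

On the doped side $\langle q\rangle\to1$, so Lemma 1 gives $\langle Q\rangle\to0$. Averaged over pairs of sites in a box,
$$
\langle{\bf S}_{a,x}\cdot{\bf S}_{a,y}\rangle\to\frac{n^2}4,\qquad\langle{\bf S}_{a,x}\cdot{\bf S}_{b,y}\rangle\to-\frac n4,\qquad\langle{\bf S}_{b,x}\cdot{\bf S}_{b,y}\rangle\to\frac14 .
$$
The second limit follows from (6), and the third from the first two by Cauchy-Schwarz. These are the saturated values that Ref. [8] found deep in the superfluid. At weak Kondo coupling they are reached, on the scale of a box, immediately after the transition.

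## VII. Conclusion

We have proved that the square-lattice bosonic Kondo-Hubbard model has first-order quantum phase transitions on both sides of every integer filling when $t^2/U\ll V\ll t$. We obtained the transition point, the density jump and the magnetic jump to leading order. The first-order behavior predicted in Ref. [7] thus survives quantum fluctuations when the density is varied. The continuous behavior observed in Ref. [8] does not extend to the whole phase diagram, at either single or double occupation. The chemical-potential scan of Ref. [8] was made at $V/t=5/3$, outside our regime.

Several questions remain open. We have not treated the transition at fixed integer density at the tip of a lobe, and our smallness conditions are not numerically explicit. At finite $U$, we show that the doping before the jump is $o(\delta)$, but not that it is exactly zero. We also do not prove superfluidity or magnetic long-range order in the doped phase. Simulations of the lobe boundaries at smaller $V/t$ could locate the point where the density jump first appears.
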